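\documentclass[amsmath,amssymb,aps]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact travelling shocks in driven diffusive systems with several coupled conserved densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider one-dimensional exchange processes with $n$ species, stationary product measures and distinct drifts, so that the conservation laws are genuinely coupled. We construct shock measures that are exactly invariant up to translation. For totally asymmetric exchange they exist for every Lax shock between positive densities, of any family and strength. For general rates we find the necessary and sufficient condition for a product measure with one defect site to be invariant. In both cases an initial step stays sharp for all times, relaxes to the exact measure and moves asymptotically as a Brownian motion, whose diffusion constant we compute. For $n\geq3$ no such shock performs an exact random walk, whatever its internal structure. The construction also gives the steady state of an open chain.
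\end{abstract}

\maketitle

\section{Introduction}

On large scales the densities of a driven lattice gas obey hyperbolic conservation laws, whose solutions contain shocks. With one conserved density it is known what such a discontinuity looks like on the lattice. In the asymmetric simple exclusion process (ASEP) the shock stays sharp \cite{FKS}, has an explicit distribution in its own frame \cite{DJLS,DLS,DGLS} and moves asymptotically as a Brownian motion \cite{FF}. For specially tuned densities a product measure with a step profile performs an exact random walk \cite{BS02,KJS}.

R\'akos and Sch\"utz \cite{RS} determined when the last property survives with two conserved densities. Two of the species must hop with equal rates, so that together they form an ASEP. The later exact shocks of Refs.~\cite{Jaf,BS18} also reduce to the ASEP when species are merged. For coupled densities much is known on the macroscopic side \cite{TV,FT,CZ}, and Sch\"utz and Zahra \cite{SZ} recently solved the Riemann problem for any number of species. On the lattice scale there are matrix product steady states of special open chains, which display coexisting phases \cite{Kar,KK,ALS}. For exchange processes with coupled densities we know of no exact moving shock, and of no proof that a moving shock is sharp or has Gaussian fluctuations.

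Here we obtain these results by replacing the random walk requirement with a weaker one, stationarity in the frame of the shock. Section~\ref{sec:model} introduces the model. Section~\ref{sec:measures} constructs two families of exact shock measures. For totally asymmetric rates the first family covers every Lax shock. The second exists for an open set of the two-species rates of Ref.~\cite{RS}. In section~\ref{sec:large} we prove sharpness, relaxation and a central limit theorem. We also show that the random walk requirement can never be met in the coupled case, and we treat open boundaries.

\section{Exchange process with $n$ species}
\label{sec:model}

Each site $k\in\mathbb Z$ carries a species $\eta_k\in\{1,\dots,n\}$. One species may be read as the vacancy, so there are $n-1$ conserved densities. Neighbours exchange, $ab\to ba$, with rate $g_{ab}\ge0$, where $g_{aa}=0$ and
\begin{equation}\label{rates}
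g_{ab}-g_{ba}=v_a-v_b,\qquad v_1<\dots<v_n .
\end{equation}
The first condition makes homogeneous product measures stationary \cite{TV,SZ}. The second holds generically, after relabelling. The shock of Ref.~\cite{RS} has $n=3$ and two equal drifts $v_a$.

We write $\mathcal L$ for the generator and $P_t$ for the semigroup. To construct the process, give each bond a Poisson clock of rate $\bar g=\max g_{ab}$. Each ring carries a uniform mark in $[0,\bar g]$ and triggers the exchange if the mark is below $g_{ab}$.

The product measure with positive densities $\rho$ has currents $j_a=\rho_a(v_a-\bar v)$, where $\bar v=\sum_a\rho_av_a$. For a function $f$ of the species put $\rho(f)=\sum_a\rho_af(a)$ and $j(f)=\sum_aj_af(a)$. With
\begin{equation}
\ell_w(a)=\frac1{v_a-w},\qquad F_\rho(w)=\rho(\ell_w)
\end{equation}
one has $j(\ell_w)=1+(w-\bar v)F_\rho(w)$. The function $F_\rho$ has one simple zero in each gap $(v_a,v_{a+1})$. These zeros are the Riemann invariants, and the zero $w$ has characteristic velocity $w-\bar v$ \cite{SZ}. For two different zeros,
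\begin{equation}\label{orth}
\rho(\ell_w\ell_{w'})=\frac{F_\rho(w)-F_\rho(w')}{w-w'}=0 .
\end{equation}
Hence the constant function and these $n-1$ functions $\ell_w$ form an orthogonal basis.

Consider a shock with velocity $s$ between positive densities $\rho^l\ne\rho^r$. The Rankine--Hugoniot condition says that the fluxes $x_a=j_a-s\rho_a$ agree on the two sides. With $u_{l,r}=\bar v^{l,r}+s$ it reads
\begin{equation}\label{RH}
x_a=\rho^l_a(v_a-u_l)=\rho^r_a(v_a-u_r),\qquad \sum_ax_a=-s .
\end{equation}
Since $\rho^l\neq\rho^r$, we have $u_l\ne u_r$ and no $x_a$ vanishes. The function $\phi(u)=\sum_ax_a/(v_a-u)$ satisfies
\begin{equation}\label{phi}
\phi(u)-1=(u-u_l)F_{\rho^l}(u)=(u-u_r)F_{\rho^r}(u).
\end{equation}
So $\phi=1$ has $n$ simple roots: $u_l$ and $u_r$, which lie in a common gap $(v_i,v_{i+1})$, and one root in each other gap. The roots $w\neq u_l$ are the Riemann invariants of $\rho^l$, with velocities $s+w-u_l$. The roots $w\ne u_r$ are those of $\rho^r$, with velocities $s+w-u_r$.

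We assume the Lax condition, which becomes $\theta:=u_r-u_l>0$. The modes $w\geq u_r$ then run into the shock from the left, and the modes $w\le u_l$ from the right. We call the species $a>i$ \emph{fast} and the others \emph{slow}. The flux $x_a$ is positive for fast and negative for slow species. Thus $\phi$ is strictly convex in $(v_i,v_{i+1})$, and
\begin{equation}
\phi'(u_l)<0<\phi'(u_r),\qquad \kappa:=\phi\Big(\frac{u_l+u_r}2\Big)<1 .
\end{equation}

\section{Invariant shock measures}
\label{sec:measures}

Let $\pi$ be the product measure with marginals $\rho^l$ on $k\le0$ and $\rho^r$ on $k\geq1$. A subscript $k$ on a measure denotes translation by $k$ sites to the right. The densities $\Lambda_k=d\pi_k/d\pi$ obey
\begin{equation}
\Lambda_0=1,\qquad \Lambda_k=\lambda_{\eta_k}\Lambda_{k-1},\qquad \lambda_a=\rho^l_a/\rho^r_a\neq1 .
\end{equation}
Almost surely under $\pi$ they decay exponentially as $|k|\to\infty$. We define the \emph{position} $X$ of the shock as the smallest $k$ that maximises $\Lambda_k$, and its \emph{shape} as the configuration $(\eta_{X+k})_k$. Events that concern only the shape are the translation-invariant events.

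We call a probability measure $\mu\ll\pi$ an \emph{invariant shock measure} if $\mu P_t$ and $\mu$ agree on translation-invariant events for all $t$. This is the shift equivalence used for the ASEP in Ref.~\cite{DGLS}. A random-walking shock is a special case.

Write $\mu\mathcal L=\gamma$ if $\gamma$ is a finite signed measure with $\mu(\mathcal Lf)=\gamma(f)$ for all local $f$. Local functions are a core for $\mathcal L$ \cite{Lig}, so that
\begin{equation}\label{duhamel}
\mu P_t-\mu=\int_0^t\gamma P_{t'}\,dt' .
\end{equation}
Since $P_t$ commutes with translations, $\mu$ is invariant whenever $\gamma$ vanishes on translation-invariant events.

To compute $\gamma$, let $\nu$ be a measure on a half-line, and let $\nu(\cdots)$ denote the probability of a finite word adjacent to its end. Suppose that, wherever two letters are placed in the word,
\begin{equation}\label{alg}
g_{ab}\,\nu(\cdots ab\cdots)-g_{ba}\,\nu(\cdots ba\cdots)=x_a\,\nu(\cdots b\cdots)-x_b\,\nu(\cdots a\cdots).
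\end{equation}
This is the quadratic relation of the matrix product method \cite{AHR,Kar,IPR}. Let $T^{(k)}$ be $x_{\eta_k}$ times the probability of the word with its $k$th letter deleted. By (\ref{alg}) the bond $(k,k+1)$ contributes $T^{(k+1)}-T^{(k)}$ to the master equation. The sum over bonds telescopes. At the far end of the word the outer letter is summed over, which produces $\sum_ax_a=-s$. The bonds inside the half-line therefore contribute
\begin{equation}\label{half}
\nu\otimes x+s\nu\quad\text{(left half-line)},\qquad
-x\otimes\nu-s\nu\quad\text{(right half-line)},
\end{equation}
where the signed weight $x=(x_a)$ occupies the end site. By (\ref{rates}) and (\ref{RH}), the homogeneous product measures with densities $\rho^l$ and $\rho^r$ both satisfy (\ref{alg}).

\subsection{No backward exchange between fast and slow species}

Assume that
\begin{equation}\label{condA}
g_{ba}=0\qquad\text{for all slow $b$ and fast $a$.}
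\end{equation}
The symmetric parts of the rates within each group remain arbitrary. We attach a real step $y$ to every particle, with weight
\begin{equation}
m_a(dy)=|x_a|\,e^{-v_ay}\,dy\quad\text{on }
\begin{cases}y>0,&a\text{ fast},\\ y<0,&a\text{ slow}.\end{cases}
\end{equation}
For $v_i<u<v_{i+1}$ we have $\int e^{uy}m_a(dy)=x_a/(v_a-u)$. Thus $e^{u_ly}m_a(dy)$ is a probability distribution of the pair (species, step), with species marginal $\rho^l$ and mean step $\phi'(u_l)$. The same holds with $r$ in place of $l$.

Let $\tilde\pi$ be the law of independent pairs $(\eta_k,y_k)$, of the first kind for $k\le0$ and of the second for $k\geq1$. Its species marginal is $\pi$. Define a path by $W_0=0$ and $W_k-W_{k-1}=y_k$. It drifts upwards in both directions, so the event
\begin{equation}
\mathcal G=\{W_k>0\text{ for all }k\neq0\}
\end{equation}
has probability $p>0$.

\begin{theorem}\label{thmA}
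Under (\ref{condA}), the law $\mu$ of $\eta$ under $\tilde\pi(\,\cdot\mid\mathcal G)$ is an invariant shock measure.
\end{theorem}

\emph{Proof.} Clearly $\mu\le\pi/p$, and $\mu=\mu^-\otimes\mu^+$ factorises over the two half-lines. We check (\ref{alg}) for both factors. Comparing Laplace transforms gives, for all $a$ and $b$,
\begin{equation}\label{conv}
(v_a-v_b)\,m_a*m_b=x_am_b-x_bm_a .
\end{equation}
Consider consecutive sites of one half-line, occupied by $a$ and $b$. Unless $a$ is slow and $b$ is fast, the vertex of the path between the two steps lies above one of its neighbours. Its constraint in $\mathcal G$ is then redundant, and only the sum of the two steps matters. So $\mu^\pm(\cdots ab\cdots)$ is obtained from the integral for $\mu^\pm(\cdots c\cdots)$ on replacing $m_c$ by $m_a*m_b$.

If $a$ and $b$ belong to the same group, this applies to both orders, and (\ref{alg}) follows from (\ref{rates}) and (\ref{conv}). If $a$ is fast and $b$ is slow, then $g_{ba}=0$ and $g_{ab}=v_a-v_b$, and (\ref{alg}) follows again. The remaining case holds by antisymmetry.

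On $\mathcal G$ site $0$ is slow and site $1$ is fast, so the bond $(0,1)$ has rate zero. Adding the two terms in (\ref{half}) gives
\begin{equation}
\mu\mathcal L=T-T_1,\qquad T=\mu^-\otimes x\otimes\mu^+ ,
\end{equation}
with $x$ on site $0$. This vanishes on translation-invariant events. \hfill$\Box$

\medskip
If $g_{ab}=\max(v_a-v_b,0)$, then (\ref{condA}) holds for every $i$, and \emph{every} Lax shock has an exact measure. This case includes Karimipour's overtaking model \cite{Kar} and the Leroux gas of Ref.~\cite{FT} without its added stirring. A factorisation into two halves is familiar from the totally asymmetric ASEP \cite{DJLS}, as is the representation of matrix products by constrained walks \cite{DEL}.

The measure is localised. Exponential tilting gives
\begin{equation}\label{chernoff}
\tilde\pi\big(e^{-\theta W_k/2}\big)=\kappa^{|k|},\qquad\text{hence}\qquad \tilde\pi(W_k\le0)\le\kappa^{|k|}.
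\end{equation}
Up to an error $O(\kappa^K)$ in total variation, $\mu$ therefore has a density with respect to $\pi$ that depends only on the sites $|k|\le K$.

\subsection{Product measures with one defect site}

We return to general rates (\ref{rates}). Put $\delta_a=\rho^r_a-\rho^l_a=\theta\rho^l_a/(v_a-u_r)$, which is positive for fast and negative for slow species.

\begin{theorem}\label{thmB}
The product measure $\mu$ with marginals $\rho^l$ on $k<0$, $\sigma$ at $k=0$ and $\rho^r$ on $k>0$ is an invariant shock measure if and only if
\begin{equation}\label{condB}
g_{ab}\,\rho^l_a\rho^r_b=g_{ba}\,\rho^r_a\rho^l_b\qquad\text{for all slow $b$ and fast $a$,}
\end{equation}
and, up to adding a multiple of $\delta$,
\begin{equation}\label{sigma}
\sigma_a=|\delta_a|\Big/\sum_b|\delta_b| .
\end{equation}
\end{theorem}

\emph{Proof.} Let $[E]_k$ be the signed measure with weights $E_{ab}$ on the sites $k,k+1$, and with marginals $\rho^l$ to their left and $\rho^r$ to their right. By (\ref{half}), $\gamma=\mu\mathcal L=[E^-]_{-1}+[E^+]_0$, where
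\begin{equation}
E^-_{ab}=x_a\sigma_b+g_{ba}\rho^l_b\sigma_a-g_{ab}\rho^l_a\sigma_b,\qquad
E^+_{ab}=-\sigma_ax_b+g_{ba}\sigma_b\rho^r_a-g_{ab}\sigma_a\rho^r_b .
\end{equation}
On translation-invariant events $\gamma$ equals $[E]_0$ with $E=E^-+E^+$. So $E=0$ is sufficient for invariance.

It is also necessary. The measure $\gamma$ is a product outside three sites, so $\gamma\mathcal L$ is finite by (\ref{half}), and $\gamma P_t$ is continuous in total variation. If $\mu$ is invariant, differentiating (\ref{duhamel}) shows that $[E]_0$ vanishes on translation-invariant events. Apply this to the disjoint union of all translates of an event on which $X$ is constant. It follows that $\sum_k[E]_k$ has zero density:
\begin{equation}
\sum_k e(\eta_k,\eta_{k+1})\Lambda_{k-1}=0\quad\pi\text{-a.s.},\qquad e(a,b)=\frac{E_{ab}}{\rho^r_a\rho^r_b}.
\end{equation}
The terms with $k\geq1$ depend only on $\eta_1,\eta_2,\dots$, and the others only on $\dots,\eta_0,\eta_1$. By independence, the sum over $k\geq1$ is almost surely a function $r(\eta_1)$. Splitting off its first term gives $r(a)=e(a,b)+\lambda_ar(b)$ for all $a,b$. Now $e(a,a)=0$ and $\lambda_a\ne1$, so $r=0$ and hence $E=0$.

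It remains to solve $E=0$. From (\ref{rates}) and (\ref{RH}),
\begin{equation}
x_a+g_{ba}\rho^r_a-g_{ab}\rho^l_a=\Gamma_{ab}\,\delta_a,\qquad
\Gamma_{ab}=g_{ba}-\frac{(v_a-u_r)(u_l-v_b)}{\theta}=\Gamma_{ba}.
\end{equation}
Therefore $E_{ab}=\Gamma_{ab}(\delta_a\sigma_b-\sigma_a\delta_b)$. Within a group $\Gamma_{ab}>0$, so $\sigma_a/\delta_a$ must be constant on each group. Together with $\sum_a\sigma_a=1$ and $\sum_a\delta_a=0$, this is (\ref{sigma}) up to a multiple of $\delta$. The two constants differ, so we also need $\Gamma_{ab}=0$ between the groups. By (\ref{RH}) that is equivalent to (\ref{condB}). \hfill$\Box$

\medskip
Condition (\ref{condB}) extends the tuning condition of the ASEP \cite{BS02,KJS}. The defect site is essential. The plain step $\sigma=\rho^r$ would require $\rho^r_a/\delta_a=(v_a-u_l)/\theta$ to be constant on each group, which forces $n=2$.

In the notation of Ref.~\cite{RS}, let $A$ and $B$ hop to the right with rates $a_1,b_1$ and to the left with rates $a_2,b_2>0$, and let the vacancy be the only slow species. Then (\ref{condB}) says that the points $(a_2,a_1)$ and $(b_2,b_1)$ lie on the line with slope $u_r/u_l$ and intercept $u_r$. Whenever the line through these points has slope greater than one and positive intercept, there is a one-parameter family of exact shocks, labelled by the third root of $\phi=1$. This is an open condition on the rates.

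For example, take $a_1=4$, $a_2=1$, $b_1=6$, $b_2=2$, and let the rate of $BA\to AB$ exceed that of $AB\to BA$ by one. In the order $(\varnothing,A,B)$,
\begin{equation}\label{example}
\rho^l=(\tfrac35,\tfrac15,\tfrac15),\qquad \sigma=(\tfrac12,\tfrac13,\tfrac16),\qquad \rho^r=(\tfrac3{10},\tfrac25,\tfrac3{10})
\end{equation}
is an exact shock with $s=-2/5$.

\section{Large-scale behaviour}
\label{sec:large}

\subsection{Relaxation of an initial step}

\begin{theorem}\label{thmC}
Let $\mu$ be the measure of Theorem~\ref{thmA} under (\ref{condA}), or that of Theorem~\ref{thmB} under (\ref{condB}) and (\ref{sigma}). There is a constant $C$ such that, for every translation-invariant event $\mathcal A$,
\begin{enumerate}
\item[(a)] $\pi P_t(\mathcal A)\le C\,\pi(\mathcal A)^{1/2}$ for all $t\geq0$;
\item[(b)] $\nu P_t(\mathcal A)\to\mu(\mathcal A)$ as $t\to\infty$, for every initial law $\nu\ll\pi$.
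\end{enumerate}
\end{theorem}

Part (a) says that the shock remains sharp. Consider the event that, for some $K'\geq K$, the empirical densities on the $K'$ sites to the left or right of $X$ differ from $\rho^l$ or $\rho^r$ by more than a fixed amount. Under $\pi$ it has probability exponentially small in $K$, by Cram\'er's bound and $\pi(X=k)\le\pi(\Lambda_k^{1/2})$. By (a) the same is true uniformly in time. Part (b) implies that the invariant law of the shape is unique.

\emph{Proof.} We first show that every translation-invariant function $0\le G\le1$ satisfies
\begin{equation}\label{dom}
\pi(G)\le C\mu(G)^{1/2}.
\end{equation}
In the product case $d\pi/d\mu$ is bounded. In the other case note that $d\tilde\pi_k/d\tilde\pi=e^{-\theta W_k}$. Decomposing according to the position of the minimum of $W$ and translating it to the origin, we get
\begin{equation}
\pi(G)=\tilde\pi(SG\,1_{\mathcal G}),\qquad S=\sum_ke^{-\theta W_k}.
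\end{equation}
On $\mathcal G$ we have $e^{-2\theta W_k}\le e^{-\theta W_k/2}$. By (\ref{chernoff}), $S1_{\mathcal G}$ has $L^2$ norm at most $\sum_k\kappa^{|k|/2}$, and the Cauchy--Schwarz inequality gives (\ref{dom}). Now take $G=G_t:=P_t1_{\mathcal A}$. Since $\mu(G_t)=\mu(\mathcal A)$ and $d\mu/d\pi$ is bounded, (a) follows.

For (b), let $\omega$ denote the clock rings in the time interval $[0,1]$, and let $\eta(1)$ be the resulting configuration. Put $\Delta_t(\eta,\omega)=G_t(\eta(1))-G_{t+1}(\eta)$. The Markov property and invariance give
\begin{equation}
\mathbb E_\mu\Delta_t^2=\mu(G_t^2)-\mu(G_{t+1}^2).
\end{equation}
This tends to zero, because $\mu(G_t^2)$ is nonincreasing. By (\ref{dom}), $\Delta_t\to0$ in probability also when $\eta$ has law $\pi$.

Let $\eta^k$ be $\eta$ with the sites $k$ and $k+1$ exchanged. Form $\omega'$ by adding one ring on this bond, at a uniform time before the first ring on it or on its two neighbours. Choose its mark uniformly below the smallest positive rate. The law of $\omega'$ is absolutely continuous with respect to that of $\omega$, and the law of $\eta^k$ is equivalent to $\pi$. If $g_{\eta_k\eta_{k+1}}>0$, then $(\eta,\omega')$ and $(\eta^k,\omega)$ lead to the same configuration. On that event,
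\begin{equation}
G_{t+1}(\eta^k)-G_{t+1}(\eta)=\Delta_t(\eta,\omega')-\Delta_t(\eta^k,\omega)\longrightarrow0
\end{equation}
in probability. Since $g_{ab}+g_{ba}>0$ for $a\ne b$, the restriction on $\eta$ can be removed by interchanging $\eta$ and $\eta^k$.

Every weak limit point of $G_t$ in $L^2(\pi)$ is therefore invariant under finite permutations. By the Hewitt--Savage law, applied to each half-line, it is constant. The constant is $\mu(\mathcal A)$, because $\mu(G_t)=\mu(\mathcal A)$. As $G_t$ is bounded, $\nu(G_t)\to\mu(\mathcal A)$ for all $\nu\ll\pi$. \hfill$\Box$

\subsection{Motion of the shock}

For a function $f$ of the species, define the height $H_f(k,t)$ by $H_f(0,0)=0$ and
\begin{equation}
H_f(k,t)-H_f(k-1,t)=f(\eta_k(t)),
\end{equation}
with $H_f(k,\cdot)$ changing only at exchanges across the bond $(k,k+1)$. Real positions are rounded down, and $H_w$ stands for $H_{\ell_w}$. The symbols $O_P$ and $o_P$ refer to bounds in probability as $t\to\infty$.

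The characteristic of mode $w$ that meets the shock at time $t$ starts at $\xi_wt$, where
\begin{equation}
\xi_w=u_l-w<0\quad(w\geq u_r),\qquad \xi_w=u_r-w>0\quad(w\le u_l).
\end{equation}

\begin{theorem}\label{thmD}
For arbitrary rates (\ref{rates}), start the process from an invariant shock measure $\mu$. The position $X_t$ of the shock satisfies
\begin{equation}\label{Xt}
X_t=st+\sum_{w:\,\phi(w)=1}\frac{H_w(\xi_wt,0)}{\phi'(w)}+o_P(\sqrt t).
\end{equation}
The finite-dimensional distributions of $(X_{Nt}-sNt)/\sqrt N$ converge to those of a Brownian motion with variance $2Dt$, where
\begin{equation}\label{D}
2D=\sum_{w:\,\phi(w)=1}\frac1{|\phi'(w)|}.
\end{equation}
Under (\ref{condA}) or (\ref{condB}) the same holds for every initial law $\nu\ll\pi$, in particular for the step $\pi$.
\end{theorem}

For $n=2$ this is the result of Ferrari and Fontes \cite{FF}, who expressed the shock position through the initial data in the same way. Their proof uses second class particles. Ours uses stationarity of the shape and the following equilibrium statement, which is proved in the appendix.

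\begin{lemma}\label{lem}
Start from the homogeneous product measure with densities $\rho$. If $F_\rho(w)=0$ and $c=w-\bar v$, then $H_w(ct,t)+t=o_P(\sqrt t)$.
\end{lemma}

\emph{Proof of Theorem~\ref{thmD}.} Let $\hat\mu\ll\pi$ be the law of the shape under $\mu$, and start from $\hat\mu$. Then $X_0=0$, and the process recentred at $(X_t,t)$ is a copy of the original one. Bounds in probability pass from $\pi$ to $\hat\mu$ by absolute continuity. We use three facts.

(i) \emph{Far from the origin the system is in equilibrium.} Couple the process started from $\pi$ to the equilibrium process with densities $\rho^l$, using the same clocks and the same initial data on $k\le0$. For $V>\bar g$ they agree to the left of $-Vt$ up to time $t$, with probability tending to one. So if $w$ is a mode of $\rho^l$ with velocity $c$, and if $\xi<-V$ and $\xi+c<-V$, Lemma~\ref{lem} gives
\begin{equation}\label{far}
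H_w((\xi+c)t,t)-H_w(\xi t,0)+t=o_P(\sqrt t).
\end{equation}
Expanding $f$ in the orthogonal basis of section~\ref{sec:model}, we obtain $H_f(-Ct,t)=-Ct\rho^l(f)-tj^l(f)+O_P(\sqrt t)$ for large $C$. The analogous statements hold on the right.

(ii) \emph{At a fixed time, heights seen from the shock behave like random walks.} The shape at time $t$ has law $\hat\mu\ll\pi$. By Donsker's theorem,
\[
H_f(X_t+k,t)-H_f(X_t,t)-k\rho^{l,r}(f)
\]
is $O_P(\sqrt t)$ uniformly in $|k|\le Ct$, with $l$ for $k<0$ and $r$ for $k>0$. In this range its oscillation over intervals of length $o(t)$ is $o_P(\sqrt t)$.

(iii) \emph{For some $C$, $|X_t|\le Ct$ with probability tending to one.} The point $X_t$ maximises $H_f(\cdot,t)$ for $f=\log\lambda$. Initially $H_f(k,0)\le-\alpha|k|+O_P(1)$ for all $k$, with some $\alpha>0$. Each ring changes a height by a bounded amount. For any fixed $\alpha'>0$, a union bound shows that, with probability tending to one, every bond $k$ rings at most $2\bar gt+\alpha'|k|$ times up to time $t$. For small $\alpha'$ this gives the claim.

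Together these facts yield
\begin{equation}
H_f(X_t,t)=X_t\rho^l(f)-tj^l(f)+O_P(\sqrt t),
\end{equation}
and the same with $r$ in place of $l$. Subtracting the two relations and using (\ref{RH}) shows that $X_t=st+O_P(\sqrt t)$. Taking $f=\ell_w$ on the side from which $w$ arrives shows that
\begin{equation}
R_w(t):=H_w(X_t,t)+t-H_w(\xi_wt,0)=O_P(\sqrt t).
\end{equation}

We now improve this bound by iteration. The characteristic from $\xi_wt$ has velocity $s-\xi_w$. For small fixed $\epsilon>0$, equation (\ref{far}) applies to it during the time interval $[0,\epsilon t]$. It ends at $s\epsilon t+\xi_w(1-\epsilon)t$. By (ii) we may replace $s\epsilon t$ by $X_{\epsilon t}$, because $\ell_w$ has mean zero on that side of the shock. Thus
\begin{equation}
H_w\big(X_{\epsilon t}+\xi_w(1-\epsilon)t,\epsilon t\big)+\epsilon t-H_w(\xi_wt,0)=o_P(\sqrt t).
\end{equation}
Restarting at time $\epsilon t$, we see that $R_w(t)$ equals a copy of $R_w((1-\epsilon)t)$ plus $o_P(\sqrt t)$. After $K$ iterations it equals a copy of $R_w((1-\epsilon)^Kt)$ plus $o_P(\sqrt t)$. Since $R_w(t)/\sqrt t$ is tight and $K$ is arbitrary,
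\begin{equation}\label{transport}
H_w(X_t,t)=H_w(\xi_wt,0)-t+o_P(\sqrt t).
\end{equation}

To extract $X_t$, use the partial fraction expansion
\begin{equation}
\frac1{1-\phi(u)}=1-\sum_w\frac1{\phi'(w)(u-w)} .
\end{equation}
Letting $u\to v_a$ and $u\to\infty$ gives $\sum_w\ell_w(a)/\phi'(w)=1$ and $\sum_w1/\phi'(w)=-s$. The first identity implies $k=\sum_wH_w(k,t)/\phi'(w)$ for all $k$ and $t$. Put $k=X_t$ and insert (\ref{transport}) to obtain (\ref{Xt}).

Under $\pi$ the terms in (\ref{Xt}) are centred random walks. They are uncorrelated, by independence of the two half-lines and by (\ref{orth}). Differentiating (\ref{phi}) shows that $H_w(\xi_wt,0)$ has variance $|\phi'(w)|t+O(1)$. The central limit theorem gives (\ref{D}). The limit is the same under any law absolutely continuous with respect to $\pi$, since its density can be approximated in $L^1$ by local functions.

Finally, if positions and heights are measured from $(X_0,0)$, the conditional law of the error in (\ref{Xt}) depends only on the initial shape. This change of origin costs $O_P(1)$. Hence (\ref{Xt}) passes from $\hat\mu$ to $\mu$, and by (\ref{dom}) to every $\nu\ll\pi$. \hfill$\Box$

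\medskip
In the example (\ref{example}) the roots are $1$, $2$ and $18/5$, and $2D=30/13+5/2+27/130$. The last term comes from the mode that passes through the shock. Such a mode has a further consequence.

\begin{theorem}\label{thmE}
Let $n\geq3$, with arbitrary rates (\ref{rates}). No probability measure $\mu\ll\pi$ satisfies $\mu P_t=\sum_kq_t(k)\mu_k$ for all $t$, whatever the probabilities $q_t(k)$.
\end{theorem}

\emph{Proof.} Such a $\mu$ would be an invariant shock measure. Moreover, $X_t$ would differ by $O_P(1)$ from a variable independent of the shape at time $t$.

There is a root $w$ other than $u_l$ and $u_r$. Suppose $w>u_r$; the case $w<u_l$ is the mirror image. For large $C$, consider
\[
U_t=H_w(X_t+Ct,t)-H_w(X_t,t),
\]
which is a function of the shape. As $w$ is a mode on both sides, (ii), (\ref{far}) and (\ref{transport}) give
\begin{equation}
U_t=H_w((C+u_r-w)t,0)-H_w(\xi_wt,0)+o_P(\sqrt t).
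\end{equation}
By (\ref{orth}), the first term is uncorrelated under $\pi$ with every term in (\ref{Xt}), and the second is correlated only with the term of the same mode. So $(X_t-st,U_t)/\sqrt t$ has a Gaussian limit with covariance $-|\phi'(w)|/\phi'(w)\neq0$. This contradicts independence. \hfill$\Box$

\medskip
The transmitted wave thus records how far the shock has moved. This explains why the search in Ref.~\cite{RS} produced only equal drifts, and it shows that allowing a more complicated shock profile would not have helped.

\subsection{Steady state of an open chain}

Take sites $1,\dots,L$ and assume (\ref{condA}). Choose numbers $x_a$, positive for fast and negative for slow species, with $\sum_ax_a=0$, and put $x_*=\sum_{a>i}x_a$. Let $u_l,u_r\in(v_i,v_{i+1})$ now be arbitrary. For fast $a$ and slow $b$, allow
\begin{equation}
b\to a\ \text{ at site $1$ with rate }\frac{(u_l-v_b)x_a}{x_*},\qquad
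a\to b\ \text{ at site $L$ with rate }\frac{(v_a-u_r)|x_b|}{x_*}.
\end{equation}
These rates match the currents of the product measures with densities $\rho(u_l)$ and $\rho(u_r)$, where $\rho_a(u)=x_a/[(v_a-u)\phi(u)]$. The family contains the open model of Karimipour \cite{Kar}, whose phase diagram was found in Ref.~\cite{KK}. There $i=1$ and all exchanges are totally asymmetric.

Every configuration can reach the one that contains only species $1$, so the steady state is unique. With $M=\min_{0\le k\le L}W_k$, its weights are
\begin{equation}\label{Z}
Z(\eta)=\int\prod_{k=1}^Lm_{\eta_k}(dy_k)\;e^{u_lM+u_r(W_L-M)} .
\end{equation}
Indeed, $Z$ satisfies (\ref{alg}) by the proof of Theorem~\ref{thmA}, so the bulk contributes $T^{(L)}-T^{(1)}$. A slow first letter $b$ factors out of (\ref{Z}) as $x_b/(v_b-u_l)$, and a fast last letter $a$ as $x_a/(v_a-u_r)$. The two boundaries therefore contribute $T^{(1)}$ and $-T^{(L)}$.

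Let $u_*$ minimise $\phi$ in the gap. Splitting (\ref{Z}) at the minimum of the path gives $\sum_\eta Z=\sum_kZ^-_kZ^+_{L-k}$, where $Z_K^+$ is the total weight of positive paths with $K$ steps. For $u\geq u_r$ we have $Z_K^+\le\phi(u)^K$. If also $u>u_*$, the walk tilted by $e^{uy}$ stays positive with positive probability, and
\[
Z_K^+\geq\phi(u)^K\exp\big[-K(u-u_r)\phi'(u)/\phi(u)-o(K)\big].
\]
Let $u$ decrease to $\max(u_r,u_*)$, and treat $Z^-$ in the same way. The result is
\begin{equation}
\lim_{L\to\infty}\frac1L\log\sum_\eta Z=\log\max\Big\{\min_{u\le u_l}\phi(u),\ \min_{u\geq u_r}\phi(u)\Big\}.
\end{equation}

This holds for all $x$ with the given signs, and the $|x_a|$ act as fugacities. Away from the coexistence line, defined by $u_l<u_r$ and $\phi(u_l)=\phi(u_r)$, the limit is differentiable in $\log|x_a|$. The particle fractions therefore converge in probability to its derivatives $\rho_a(u_{\rm bulk})$, where
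\begin{equation}
u_{\rm bulk}=\begin{cases}
u_l&\text{if }u_l<u_*\text{ and }\phi(u_l)>\phi(\max(u_r,u_*)),\\
u_r&\text{if }u_r>u_*\text{ and }\phi(u_r)>\phi(\min(u_l,u_*)),\\
u_*&\text{if }u_l\geq u_*\geq u_r .
\end{cases}
\end{equation}

On the coexistence line, rescale $x$ so that $\phi(u_l)=\phi(u_r)=1$. The two reservoir states then form a standing Lax shock. By (\ref{chernoff}), the part of (\ref{Z}) with the minimum at $k$ differs from the restriction of $p\mu_k$ by $O(\kappa^k+\kappa^{L-k})$ in total variation. Up to an error $O(1/L)$, the steady state is the uniform mixture of the translates $\mu_0,\dots,\mu_L$ of the shock of Theorem~\ref{thmA}, restricted to the chain.

\section{Conclusion}

Exact shock measures do not require a hidden one-species process. Once invariance is asked only of the shape, they exist in systems with any number of coupled conservation laws, and for totally asymmetric exchange they describe all Lax shocks. The shock is sharp at all times. Its diffusion constant (\ref{D}) is a sum over the incoming modes and does not involve the symmetric parts of the rates. The modes that pass through the shock rule out an exact random walk.

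We have not constructed shock measures for rates that satisfy neither (\ref{condA}) nor (\ref{condB}). Theorem~\ref{thmD} applies to those rates as soon as an invariant shock measure exists. The microscopic description of a step that splits into several waves is not treated here.

\appendix
\section{Transport of equilibrium fluctuations}

We prove Lemma~\ref{lem} by the standard Boltzmann--Gibbs argument \cite{KL}. Put
\[
J_k=g_{\eta_k\eta_{k+1}}[\ell_w(\eta_k)-\ell_w(\eta_{k+1})].
\]
The processes $H_w(k,t)-H_w(k,0)+\int_0^tJ_k\,dt'$ are orthogonal martingales with variance $O(t)$.

Fix a smooth probability density $\psi$ with compact support. Let $K=\epsilon t$, and define
\begin{equation}
\psi_k(t')=\int_k^{k+1}\psi\Big(\frac{y-ct'}K\Big)\frac{dy}K,\qquad
\bar H(t')=\sum_k\psi_k(t')H_w(k,t').
\end{equation}
At each time $H_w(\cdot,t')$ is a centred random walk, so $\bar H(t')-H_w(ct',t')$ has second moment $O(K)$. Summation by parts gives
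\begin{equation}\label{Hbar}
\bar H(t)-\bar H(0)+t=-\int_0^t\sum_k\psi_kU_k\,dt'+\mathcal M+O(t/K),\qquad U_k=J_k-c\,\ell_w(\eta_k)-1,
\end{equation}
where the martingale term $\mathcal M$ has variance $O(t/K)$.

Under the product measure with densities $\rho'$, the mean of $U_k$ is $[\bar v(\rho)-\bar v(\rho')]F_{\rho'}(w)$. It vanishes to second order at $\rho'=\rho$. Let $\bar U_k$ be the conditional expectation of $U_k$ given the particle numbers in the block $[k,k+B)$. Up to $O(1/B)$ it equals the same expression evaluated at the block densities. Hence it has mean zero and second moment $O(B^{-2})$. Disjoint blocks are independent, so by stationarity
\begin{equation}
\mathbb E\Big(\int_0^t\sum_k\psi_k\bar U_k\,dt'\Big)^2\le\frac{Ct^2}{BK}.
\end{equation}

For the remainder we use the Kipnis--Varadhan inequality in the nonreversible, time-dependent form of Ref.~\cite{CLO}. For centred functions $\Phi_{t'}$ of a stationary process it states that
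\begin{equation}
\mathbb E\Big(\int_0^t\Phi_{t'}\,dt'\Big)^2\le C\int_0^t\sup_f\big\{2\,\mathbb E(\Phi_{t'}f)-\mathcal D(f)\big\}\,dt',\qquad \mathcal D(f)=-\mathbb E(f\mathcal Lf).
\end{equation}
Here $\mathcal D$ is the Dirichlet form of the exchange process with rates $(g_{ab}+g_{ba})/2$, which are positive for $a\neq b$. That process is irreducible in a block with fixed particle numbers. The Poincar\'e inequality in the block gives
\[
|\mathbb E[(U_k-\bar U_k)f]|\le C_B\mathcal D_k(f)^{1/2},
\]
where $\mathcal D_k$ contains only the bonds of the block. Since $\sum_k\mathcal D_k\le B\mathcal D$, the supremum for $\Phi=\sum_k\psi_k(U_k-\bar U_k)$ is at most $C_B'\sum_k\psi_k^2=O(1/K)$. This part of the integral in (\ref{Hbar}) therefore has second moment $O(t/K)$ for fixed $B$.

Collecting the estimates,
\begin{equation}
\limsup_{t\to\infty}\frac1t\,\mathbb E\big(H_w(ct,t)+t\big)^2\le C\Big(\epsilon+\frac1{B\epsilon}\Big).
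\end{equation}
Let $B\to\infty$ and then $\epsilon\to0$. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{FKS} P. A. Ferrari, C. Kipnis and E. Saada, Ann. Probab. {\bf 19}, 226 (1991).
\bibitem{DJLS} B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. {\bf 73}, 813 (1993).
\bibitem{DLS} B. Derrida, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. {\bf 89}, 135 (1997).
\bibitem{DGLS} B. Derrida, S. Goldstein, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. {\bf 93}, 547 (1998).
\bibitem{FF} P. A. Ferrari and L. R. G. Fontes, Probab. Theory Relat. Fields {\bf 99}, 305 (1994).
\bibitem{BS02} V. Belitsky and G. M. Sch\"utz, Electron. J. Probab. {\bf 7}, no.~11 (2002).
\bibitem{KJS} K. Krebs, F. H. Jafarpour and G. M. Sch\"utz, New J. Phys. {\bf 5}, 145 (2003).
\bibitem{RS} A. R\'akos and G. M. Sch\"utz, J. Stat. Phys. {\bf 117}, 55 (2004); cond-mat/0401461.
\bibitem{Jaf} F. H. Jafarpour, cond-mat/0504093.
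\bibitem{BS18} V. Belitsky and G. M. Sch\"utz, Stochastic Process. Appl. {\bf 128}, 1165 (2018).
\bibitem{TV} B. T\'oth and B. Valk\'o, J. Stat. Phys. {\bf 112}, 497 (2003).
\bibitem{FT} J. Fritz and B. T\'oth, Commun. Math. Phys. {\bf 249}, 1 (2004).
\bibitem{CZ} L. Cantini and A. Zahra, arXiv:2201.11982.
\bibitem{SZ} G. M. Sch\"utz and A. Zahra, arXiv:2605.07615.
\bibitem{Kar} V. Karimipour, Phys. Rev. E {\bf 59}, 205 (1999).
\bibitem{KK} M. Khorrami and V. Karimipour, J. Stat. Phys. {\bf 100}, 999 (2000).
\bibitem{ALS} A. Ayyer, J. L. Lebowitz and E. R. Speer, arXiv:1008.4721.
\bibitem{Lig} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985), Chap.~I.
\bibitem{AHR} P. F. Arndt, T. Heinzel and V. Rittenberg, J. Phys. A {\bf 31}, 833 (1998).
\bibitem{IPR} A. P. Isaev, P. N. Pyatov and V. Rittenberg, J. Phys. A {\bf 34}, 5815 (2001).
\bibitem{DEL} B. Derrida, C. Enaud and J. L. Lebowitz, J. Stat. Phys. {\bf 115}, 365 (2004).
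\bibitem{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting Particle Systems} (Springer, Berlin, 1999).
\bibitem{CLO} C.-C. Chang, C. Landim and S. Olla, Probab. Theory Relat. Fields {\bf 119}, 381 (2001).
\end{thebibliography}

\end{document}
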